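\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\deb}{\rightharpoonup}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Soliton resolution with point defects]{Soliton resolution for Schr\"odinger equations on metric graphs with nonlinear point defects}
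\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the long time behaviour of all finite energy solutions of the Schr\"odinger equation with finitely many focusing point defects, on noncompact metric graphs with finitely many edges and on cubic grids. If the defects satisfy a non-trapping condition and the subcritical power is irrational, every solution is asymptotic, in the uniform norm, to a linear wave plus a sum of standing waves, no two of which occupy the same defect. No smallness, symmetry or stability is assumed. On grids we also identify the sharp mass for scattering, and show that it is strictly smaller than the critical mass for ground states.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behaviour of the solutions of
\begin{equation}\label{nls}
i\partial_t\psi+\partial_{xx}\psi+\sum_{v\in V}\delta_v|\psi|^{q-2}\psi=0\qquad\text{on }\G .
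\end{equation}
Here $\G$ is a noncompact metric graph, $V$ is a finite nonempty set of vertices, called \emph{defects}, and $q\in(2,4)$. The flow is global in $H^1(\G)$ and preserves the mass $\|\psi\|_2^2$ and the energy
\[
E_{q,V}(\psi)=\frac12\|\psi'\|_2^2-\frac1q\sum_{v\in V}|\psi(v)|^q .
\]
A standing wave $e^{i\la t}u$ corresponds to a solution $u\in H^1(\G)$ of
\begin{equation}\label{stat}
\begin{cases}
u''=\la u&\text{on every edge},\\
\sum_{e\succ v}u_e'(v)=-|u(v)|^{q-2}u(v)&\text{at every }v\in V,\\
\sum_{e\succ v}u_e'(v)=0&\text{at the other vertices}.
\end{cases}
\end{equation}

Boni, Dovetta and Serra \cite{BDS} studied the minimizers of the energy at fixed mass. These exist at every mass on graphs with finitely many edges. On the square grid they appear only from a positive critical mass $\mu_q^*$ on, much as for distributed nonlinearities \cite{ADST,We}. The interest in standing waves rests on the expectation that, together with linear waves, they account for the whole asymptotic dynamics. This is the \emph{soliton resolution conjecture}, and our purpose is to prove a form of it for \eqref{nls}.

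The conjecture has been established for some integrable equations and for radial critical wave equations, see e.g.\ \cite{GGM,DKM}. For Schr\"odinger equations with power nonlinearity in high dimension there is a compact attractor \cite{Tao}, which has not been identified. For point nonlinearities, the literature covers well-posedness \cite{AT}, asymptotic stability near one standing wave \cite{BKKS} and scattering below the ground state \cite{AFH}; see the review \cite{Te}.

The closest earlier work is that of Komech and Komech on the Klein--Gordon equation with \emph{polynomial} point nonlinearities. They proved local convergence of every solution to the set of standing waves, for one defect \cite{KK1} and for several sufficiently close defects \cite{KK2}. Their method shows that limit trajectories have compact time spectrum, and then applies the Titchmarsh convolution theorem. In \cite{KK3} they pose as open problems the Schr\"odinger equation, where the time spectrum is only known to lie in a half-line, and non-polynomial nonlinearities. The first problem is listed again in \cite{KKo}, for a single defect on the line. Both difficulties are present in \eqref{nls}. There is also a third: waves of arbitrarily high frequency can be confined between the defects.

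Throughout, $\G$ is either a \emph{finite graph}, by which we mean a connected graph with finitely many edges and at least one half-line, or the cubic grid $\Q^d$, $d\ge2$, with vertices on $\Z^d$ and unit edges. We denote by $H=-d^2/dx^2$ the Kirchhoff Laplacian on $\G$.

\begin{definition}
A \emph{soliton} is a solution $u\in H^1(\G)$ of \eqref{stat}, with $\la\ge0$, that does not vanish identically on $V$. A \emph{multi-soliton} is a sum $U=u_1+\dots+u_n$, $n\ge0$, of solitons with distinct frequencies $\la_1,\dots,\la_n$, at most one of which is nonzero at each defect.
\end{definition}

For a multi-soliton, $\sum_ke^{i\la_kt}u_k$ is an exact solution of \eqref{nls}. Our geometric assumption involves only the linear equation.

\begin{definition}
The set $V$ is \emph{non-trapping} if, for every $E>0$, each $u\in H^1(\G)$ that solves $-u''=Eu$ on the edges, with Kirchhoff conditions at the vertices outside $V$, vanishes on $V$.
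\end{definition}

Confined waves are thus allowed, provided that they have nodes at the defects. The condition is easy to check in many cases.

\begin{proposition}\label{prop:nt}
The set $V$ is non-trapping if either
\begin{itemize}
\item[(i)] $\G$ is a finite graph and every defect is the origin of a half-line; or
\item[(ii)] $\G=\Q^d$ and, for every $v\in V$, at least one of the $2d$ cones
\[
v+\Big\{x\in\R^d:\ \pm x_j>\sum_{i\ne j}|x_i|\Big\},\qquad j=1,\dots,d,
\]
contains no defect.
\end{itemize}
Condition (ii) holds whenever $\#V\le2d$, and whenever $V$ lies on the boundary of a convex set.
\end{proposition}

Case (i) puts no restriction on the compact core. It includes star graphs and the line with one or two defects. Case (ii) includes segments and closed cavities of any size. The main result is the following.

\begin{theorem}\label{thm:main}
Let $V$ be non-trapping and let $q\in(2,4)$ be irrational. For every $\psi_0\in H^1(\G)$ there exist $\psi_+\in H^1(\G)$ and multi-solitons $U(t)$, bounded in $H^1(\G)$ and with $\|U(t)\|_2\le\|\psi_0\|_2$, such that the solution of \eqref{nls} with datum $\psi_0$ satisfies
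\[
\psi(t)=U(t)+e^{-itH}\psi_++r(t),\qquad \lim_{t\to+\infty}\|r(t)\|_{p}=0\quad\forall\,p\in(2,\infty].
\]
Moreover,
\begin{itemize}
\item[(i)] there is a discrete set $\T$, depending only on $\G$ and $V$, such that $\|\one_K(H)r(t)\|_2\to0$ for every compact $K\subset(0,\infty)\setminus\T$;
\item[(ii)] $U(t)$ consists of at most $\max\{1,\#V/2\}$ solitons;
\item[(iii)] if $E_{q,V}(\psi_0)<0$, then $U(t)\ne0$ for all large $t$.
\end{itemize}
\end{theorem}

With at most three defects, every solution is therefore attracted to single standing waves. For irrational powers and in the uniform norm, this answers the two questions of \cite{KK3} recalled above. With four defects, sums are unavoidable.

\begin{proposition}\label{prop:two}
Let $\G=\Q^2$ and $V=\{(\pm a,0),(0,\pm b)\}$, with $a,b$ positive integers. For all distinct $\la_1,\la_2>0$ there is a multi-soliton with frequencies $\la_1,\la_2$.
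\end{proposition}

On grids, Theorem \ref{thm:main} determines when the defects can retain mass. Set
\[
\mu_q^*:=\inf\{\|u\|_2^2:\ E_{q,V}(u)<0\},\qquad \mu_q^\flat:=\inf\{\|u\|_2^2:\ u\text{ is a soliton}\}.
\]
The first number is the critical mass of \cite[Theorem 1.3]{BDS}.

\begin{theorem}\label{thm:thr}
Let $\G=\Q^d$. For every finite nonempty $V$ and every $q\in(2,4)$,
\[
0<\mu_q^\flat<\mu_q^* .
\]
If $V$ is non-trapping and $q$ is irrational, then every solution with $\|\psi_0\|_2^2<\mu_q^\flat$ scatters, that is, $\|\psi(t)-e^{-itH}\psi_+\|_2\to0$. The constant $\mu_q^\flat$ is optimal.
\end{theorem}

The reduction to limit trajectories follows \cite{KK1}. The new part is the argument that replaces the Titchmarsh theorem. The values of a limit trajectory at the defects are holomorphic for $\im t>0$. So is the nonlinear term, up to a lacunary function produced by the confined waves. These facts allow us to continue the solution to a strip below the real axis, where it solves a heat equation. Since $q$ is irrational, a zero would create a branch point incompatible with that equation, so there are no zeros. By Fabry's gap theorem, the lower edge of a maximal strip would consist entirely of singular points. A rescaling argument, modelled on the theory of semilinear heat equations \cite{GK,PQS}, shows that this cannot happen for a function without zeros. The values at the defects are thus entire, of finite order and without zeros, and hence they are exponentials.

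We stress what is not proved. Rational powers and trapping sets, such as three defects on the line, remain open. We do not show that the parameters of $U(t)$ converge. Nor do we exclude in Theorem \ref{thm:main} that $r(t)$ carries some mass, which would have to spread out and concentrate spectrally on $\{0\}\cup\T$.

Section \ref{sec:prel} contains preliminaries and Section \ref{sec:lim} studies limit trajectories. The rigidity theorem is proved in Section \ref{sec:rig}. Theorems \ref{thm:main} and \ref{thm:thr} are proved in Sections \ref{sec:main} and \ref{sec:thr}. Appendix \ref{app} deals with the linear equation and contains the proof of Proposition \ref{prop:nt}.

\subsection*{Notation}
We write $\C_\pm=\{\pm\im t>0\}$, $D=-i\partial_t$ and $h^*(t)=\overline{h(\bar t)}$. For $c\in\C^V$, $|c|=\max_v|c_v|$. The letter $C$ denotes constants that may change from line to line.

\section{Preliminaries}\label{sec:prel}

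\subsection{The linear operator}
Let $B:\C^V\to H^{-1}(\G)$ be given by $Bc=\sum_vc_v\delta_v$, so that $B^*u=u|_V$. Equation \eqref{nls} reads
\begin{equation}\label{abs}
(D+H)\psi=BF,\qquad z:=B^*\psi,\qquad F_v:=|z_v|^{q-2}z_v .
\end{equation}
We use the matrix valued spectral measure, Green function and heat kernel
\[
\Sigma(I)=B^*\one_I(H)B,\qquad G(\zeta)=\int\frac{d\Sigma(E)}{E-\zeta},\qquad g(s)=B^*e^{-sH}B .
\]
If $k\ge1$ and $u$ is a unit vector in the range of $\one_{[k^2,(k+1)^2]}(H)$, then $|u'|^2+k^2|u|^2$ and its derivative are $O(k^2)$ in $L^1$. Hence $\|u\|_\infty\le C$, which gives
\begin{equation}\label{weyl}
\|\Sigma([k^2,(k+1)^2])\|\le C .
\end{equation}
Near each vertex $\G$ coincides with a star graph. Finite speed of propagation and the formula $e^{-sH}=(4\pi s)^{-1/2}\int_\R e^{-x^2/4s}\cos(x\sqrt H)\,dx$ then yield
\begin{equation}\label{heat}
g(s)=\frac{1}{\sqrt{\pi s}}\operatorname{diag}\Big(\frac1{\deg v}\Big)+g_0(s),
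\end{equation}
where $g_0$ is smooth on $[0,\infty)$ and vanishes to infinite order at $0$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:lin}
\begin{itemize}
\item[(a)] If $V$ is non-trapping, then $\Sigma$ is absolutely continuous. There is a nonempty set $\T\subset(0,\infty)$, with $\#(\T\cap(0,E])\le C\sqrt E$ for all $E>0$, such that the density $\Sigma'$ is continuous and positive definite on $\RR:=(0,\infty)\setminus\T$.
\item[(b)] For every $E_0\ge0$, the norm of $\one_{\{0<|E-E_0|<\eta\}}(H)$ from $L^2$ to $L^\infty$ tends to zero as $\eta\to0$.
\item[(c)] On $\Q^d$, for every finite $V$, $\Sigma$ is absolutely continuous and $\Sigma'\in L^r(\R)$ for every $r\in(2,\infty)$.
\end{itemize}
\end{lemma}

When $\Sigma$ is absolutely continuous, the Riemann--Lebesgue lemma gives
\begin{equation}\label{RL}
B^*e^{-itH}\varphi\to0\quad\text{as }|t|\to\infty,\qquad\forall\,\varphi\in H^1(\G).
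\end{equation}

\subsection{The Cauchy problem}
\begin{lemma}\label{lem:wp}
For $q\in(2,4)$ and $\psi_0\in H^1(\G)$, equation \eqref{abs} has a unique solution on $\R$ that is bounded in $H^1(\G)$. It conserves mass and energy, and $z$ is bounded in $C^{1/4}(\R)$.
\end{lemma}

\begin{proof}
Since $\|u\|_\infty^2\le2\|u\|_2\|u'\|_2$ and $q<4$, mass and energy control the $H^1$ norm. Any solution bounded in $H^1$ is Lipschitz with values in $H^{-1}$. By interpolation it is $C^{1/2}$ with values in $L^2$ and $C^{1/4}$ with values in $L^\infty$, and it conserves the mass. Projecting \eqref{abs} by $\one_{[0,n]}(H)$ gives an ordinary differential equation that conserves mass and energy. A weak limit as $n\to\infty$ is a solution whose energy does not exceed the initial one.

For two solutions with the same datum, the Laplace transforms of the differences of $z$ and of $F$ are related by multiplication by $G(E+i\gamma)$. By \eqref{weyl}, $\sup_E\|G(E+i\gamma)\|\to0$ as $\gamma\to\infty$. Since $F$ is a locally Lipschitz function of $z$, Plancherel's theorem gives uniqueness. Uniqueness and time reversal give conservation of energy.
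\end{proof}

\subsection{Functions with lacunary spectrum}
For a bounded continuous function $h$ on $\R$, let $\spec h$ be the support of its Fourier transform, normalized so that $\spec e^{i\la t}=\{\la\}$. We use three standard facts. If $\spec h\subset[0,\infty)$, then $h$ has a bounded holomorphic extension to $\C_+$. If $\spec h=\{\la\}$, then $h$ is a multiple of $e^{i\la t}$. If $\chi$ is smooth and constant near $\pm\infty$, then $\chi(D)$ preserves the spaces $C^\gamma(\R)$ of bounded H\"older functions, $\gamma\notin\N$.

We also need a form of Fabry's gap theorem, which goes back to P\'olya \cite{Po}. We include the proof because the points of $\T$ need not be separated.

\begin{lemma}\label{lem:fabry}
Let $\Lambda$ be bounded and continuous on $\R$, with $\spec\Lambda\subset\T$. Suppose that $\Lambda$ extends holomorphically to the union of $\{\im t>-\rho\}$, $\rho\ge0$, and of a disc centred on its boundary. Then it extends holomorphically to $\{\im t>-\rho'\}$ for some $\rho'>\rho$.
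\end{lemma}

\begin{proof}
Let $P(\la)=\prod_{E\in\T}(1-\la/E)$. The bound on the counting function gives $|P(\la)|\le Ce^{C\sqrt{|\la|}}$, and the same bound for $1/P$ outside any sector $S=\{|\arg\la|<\vartheta\}$. For $a\in\C_+$ take $S$ so thin that $e^{ia\la}$ decays exponentially in it, and put
\[
Q_a(\la)=\frac1{2\pi i}\int_{\partial S}\frac{P(\mu)-P(\la)}{\mu-\la}\,\frac{e^{ia\mu}}{P(\mu)}\,d\mu .
\]
This does not depend on $S$, is holomorphic in $(a,\la)\in\C_+\times\C$, and is bounded by $Ce^{C\sqrt{|\la|}}$ locally uniformly in $a$. By Cauchy's estimates the series $Q_a(D)$ acts on holomorphic functions in any open set.

For $E\in\T$, Cauchy's formula gives $Q_a(E)=e^{iaE}$. Since $\spec\Lambda$ consists of isolated points of $\T$, it follows that $Q_a(D)\Lambda(t)=\Lambda(t+a)$ in $\C_+$. If $\im a$ is large, this identity continues to a point $t_1$ of the disc with $\im t_1<-\rho$. Thus $t\mapsto Q_{t-t_1}(D)\Lambda(t_1)$ extends $\Lambda$ to $\{\im t>\im t_1\}$.
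\end{proof}

\section{General properties of limit trajectories}\label{sec:lim}

In this section $V$ is non-trapping and $\psi$ is a solution as in Lemma \ref{lem:wp}. Every sequence $t_n\to+\infty$ has a subsequence along which $\psi(t_n+t)\deb\Psi(t)$ in $H^1(\G)$ for all $t$, with locally uniform convergence of the values on $V$. The \emph{limit trajectory} $\Psi$ solves \eqref{abs} and is bounded in $H^1(\G)$.

\begin{definition}
A solution of \eqref{abs} on $\R$, bounded in $H^1(\G)$, is \emph{non-radiating} if
\[
\spec z\subset[0,\infty),\qquad \spec F\subset[0,\infty)\cup(-\T).
\]
\end{definition}

For $\theta\in C_c^\infty(\R)$, let $\Theta=\theta(-D)$. Thus $\Theta h(t)=\int\phi(s)h(t+s)\,ds$, where $\phi$ is the Schwartz function with $\int\phi(s)e^{-iEs}ds=\theta(E)$. We write $P_K=\one_K(H)$ and $\tilde h(E)=\int e^{iEs}h(s)\,ds$. By the spectral theorem,
\begin{equation}\label{planch}
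\Big\|P_K\int e^{isH}Bh(s)\,ds\Big\|_2^2=\int_K\langle\Sigma'(E)\tilde h(E),\tilde h(E)\rangle\,dE .
\end{equation}

\begin{lemma}\label{lem:rad}
Let $\theta\in C_c^\infty(\RR)$ and let $K\subset\RR$ be compact. As $t\to+\infty$, $\Theta F(t)\to0$ and $e^{itH}P_K\Theta\psi(t)$ converges in $L^2(\G)$.
\end{lemma}

\begin{proof}
We have $\partial_t(e^{itH}\psi)=ie^{itH}BF$. So for $h=\one_{[-T,T]}F$ the left-hand side of \eqref{planch} is at most $4\|\psi_0\|_2^2$. Since $\Sigma'$ is positive definite and continuous on $\RR$, letting $T\to\infty$ shows that $\tilde F\in L^2_{\rm loc}(\RR)$. Hence $\Theta F\in L^2(\R)$, and it tends to zero because it is uniformly continuous. Next, $\Theta\psi$ solves the linear equation with source $B\Theta F$. Since $\Sigma'$ is bounded on $K$, \eqref{planch} with $h=\one_{[T,T']}\Theta F$ gives the Cauchy property.
\end{proof}

\begin{proposition}\label{prop:nr}
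Every limit trajectory is non-radiating.
\end{proposition}

\begin{proof}
Let $z_\infty,F_\infty$ correspond to $\Psi$, and let $\theta\in C_c^\infty(\RR)$. By Lemma \ref{lem:rad}, $\Theta F_\infty=0$. So $\Theta\Psi$ is a free solution, and it lies in the range of $P_K$ if $K\subset\RR$ is a compact neighbourhood of the support of $\theta$. By Lemma \ref{lem:rad} and \eqref{RL},
\[
\Theta z_\infty(t)=\lim_nB^*P_K\Theta\psi(t_n+t)=0 .
\]
Both spectra are therefore contained in $[0,\infty)\cup(-\T)$.

Fix $E\in\T$. Since $-E$ is isolated in that set, the parts of $z_\infty$ and $F_\infty$ with spectrum near $-E$ are $ce^{-iEt}$ and $c'e^{-iEt}$, for some $c,c'\in\C^V$. Let $u$ be a weak limit point in $H^1(\G)$ of $T^{-1}\int_0^Te^{iEt}\Psi(t)\,dt$ as $T\to\infty$. Then $(H-E)u=Bc'$ and $B^*u=c$. As $V$ is non-trapping, $c=0$.
\end{proof}

\section{Rigidity of non-radiating solutions}\label{sec:rig}

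The aim of this section is to prove the following result.

\begin{theorem}\label{thm:rig}
Let $q>2$ be irrational and let $\Psi$ be non-radiating. Then, for every $v\in V$, $\Psi(t,v)=c_ve^{i\la_vt}$ for some $c_v\in\C$ and $\la_v\ge0$.
\end{theorem}

From now on $z$ and $F$ refer to $\Psi$. We remove from $V$ the defects with $z_v\equiv0$, which act as Kirchhoff vertices, and we keep the set $\T$. Put
\[
\ep=\frac{q-2}2,\qquad\alpha=\frac1{2\ep},\qquad\text{so that}\quad\alpha(1+\ep)=\alpha+\frac12 .
\]

\subsection{A Volterra equation in complex time}
Take a smooth $\chi$ equal to $1$ near $[0,\infty)$ and to $0$ near $(-\infty,-\min\T]$, and split
\[
F=w+L,\qquad w=\chi(D)F .
\]
Then $z$, $w$ and $L^*$ are bounded and holomorphic in $\C_+$, and $\spec L^*\subset\T$. Their reflections $z^*$, $w^*$ and $L$ are bounded and holomorphic in $\C_-$. The set $Z\subset\R$ where some $z_v$ vanishes is closed and has measure zero.

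For $y>0$ set $\Xi(\tau+iy)=(\chi(D)e^{-yD}\Psi)(\tau)$, which is a convolution with a Schwartz function. Then $\Xi:\C_+\to H^1(\G)$ is holomorphic, is bounded on closed horizontal strips, and satisfies
\begin{equation}\label{Xi}
(D+H)\Xi=Bw,\qquad B^*\Xi=z .
\end{equation}
Along a vertical line, travelled downwards, this is a heat equation. Hence, for every $\sigma>0$,
\begin{equation}\label{duh}
\Xi(t)=e^{-\sigma H}\Xi(t+i\sigma)+\int_0^\sigma e^{-sH}Bw(t+is)\,ds .
\end{equation}
The integral converges in $H^1$, the integrand being $O(s^{-3/4})$ by \eqref{weyl}. Taking values on $V$, we get
\begin{equation}\label{vol}
z(t)=b_\sigma(t)+\int_0^\sigma g(s)w(t+is)\,ds ,
\end{equation}
where $b_\sigma$ is holomorphic in $\{\im t>-\sigma\}$ and bounded on closed horizontal strips there. When $z$ and $w$ are continued downwards, \eqref{vol} persists by the identity theorem, for any $\sigma$ larger than the depth.

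\begin{lemma}\label{lem:lip}
The functions $z$, $w$ and $L^*$ are Lipschitz in $\overline{\C_+}$.
\end{lemma}

\begin{proof}
Let $\gamma\in\{\frac14,\frac34\}$ and suppose that $z\in C^\gamma(\R)$. Then $F,w\in C^\gamma(\R)$, so $|w''(t)|\le C(\im t)^{\gamma-2}$. By \eqref{vol} and \eqref{heat}, $|z''(t)|\le C(\im t)^{\gamma-3/2}$ for $\im t\le1$. The Hardy--Littlewood criterion gives $z\in C^{\gamma+1/2}(\R)$. Starting from $\gamma=\frac14$ we reach $z\in C^{5/4}(\R)$. Therefore $F$, $w$ and $L$ belong to $C^{1+\gamma'}(\R)$ for some $\gamma'>0$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $y_0\ge0$ and $t_0=\tau_0-iy_0$. Suppose that $z$ and $w$ are holomorphic and Lipschitz in a half-strip $\{|\re t-\tau_0|<r_0,\ \im t>-y_0\}$. Suppose also that, on its bottom side near $t_0$ and for every $v$,
\begin{equation}\label{rel}
z_vz_v^*\ne0,\qquad w_v+L_v=z_v(z_vz_v^*)^\ep
\end{equation}
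for a continuous branch of the power. Then $z$ and $w$ extend holomorphically to a neighbourhood of $t_0$.
\end{lemma}

\begin{proof}
Let $R=\{|\re t-\tau_0|\le r,\ -y_0-r\le\im t\le-y_0\}$, with $r$ small, and fix $\sigma>y_0+1$. Consider the functions $\zeta:R\to\C^V$ that agree with $z$ on the top side and have Lipschitz constant at most $M$. For large $M$, one of them is $z(\re t-iy_0)$.

Given $\zeta$, extend $w$ to $R$ by $w_v=\zeta_v(\zeta_vz_v^*)^\ep-L_v$. The extension is Lipschitz across the top side. Let $\mathcal M\zeta$ be the resulting right-hand side of \eqref{vol}. Only the values $s\le r$ in the integral involve $\zeta$. So, once $Mr$ is small,
\[
\operatorname{Lip}(\mathcal M\zeta)\le C+C\sqrt r\operatorname{Lip}\zeta,\qquad
\|\mathcal M\zeta_1-\mathcal M\zeta_2\|_\infty\le C\sqrt r\|\zeta_1-\zeta_2\|_\infty ,
\]
with $C$ independent of $M$ and $r$. For large $M$ and small $r$, $\mathcal M$ has a fixed point $\zeta$.

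Now apply $\bar\partial$ to $\zeta=\mathcal M\zeta$. We have $\bar\partial w=0$ above $R$. Moreover $|\bar\partial w|\le C|\bar\partial\zeta|$ a.e.\ in $R$, because $z^*$ and $L$ are holomorphic inside $R$. Hence $\|\bar\partial\zeta\|_\infty\le C\sqrt r\|\bar\partial\zeta\|_\infty$, and $\zeta$ is holomorphic. Morera's theorem concludes the proof.
\end{proof}

By Lemma \ref{lem:lip}, this applies at any real point outside $Z$. Near such a point $z$, $z^*$ and $w$ are holomorphic, and then so is $L$ by \eqref{rel}. By Lemma \ref{lem:fabry}, there is a largest $\rho\in(0,\infty]$ such that $L^*$ extends holomorphically to $\{\im t>-\rho\}$.

\subsection{Absence of zeros}
In the strip $S_\rho=\{-\rho<\im t<0\}$ define the meromorphic functions
\begin{equation}\label{defh}
h_v=\frac{w_v^*+L_v^*}{z_v^*}.
\end{equation}
On $\R\setminus Z$ they have the boundary values $\overline{F_v}/\overline{z_v}=|z_v|^{2\ep}$. Let $X\subset S_\rho$ be the set of zeros of all the numerators and denominators in \eqref{defh}. It is discrete, and it does not accumulate at points of $\R\setminus Z$. The formulas
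\begin{equation}\label{ext}
z_v=h_v^{1/\ep}/z_v^*,\qquad w_v=h_vz_v-L_v
\end{equation}
continue $z$ and $w$ down every vertical line through $\R\setminus Z$, until it meets $X$ or leaves $S_\rho$. Along such lines \eqref{rel} holds, and in particular
\begin{equation}\label{mod}
|h_v|=|z_vz_v^*|^\ep,\qquad|w|\le C(1+|z|^{1+\ep}).
\end{equation}

The next lemma is the only place where the Volterra equation interacts with the arithmetic of the exponents.

\begin{lemma}\label{lem:pow}
Suppose that \eqref{vol} holds at $t_0+iy$ for $y>0$, with $\sigma>-\im t_0$. Suppose that for every $v$
\[
z_v(t_0+iy)=y^{a_v}\varphi_v(y),\qquad w_v(t_0+iy)=y^{a_v+m_v}\varphi_{v,1}(y)+\varphi_{v,2}(y),
\]
where $a_v\in\R$, $m_v\in\Z$, the functions $\varphi_v,\varphi_{v,1},\varphi_{v,2}$ are smooth on $[0,\infty)$, and $\varphi_v(0)\ne0$. Then each $a_v$ is rational. If $m_v=0$, then $a_v\ge0$.
\end{lemma}

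\begin{proof}
Since $g_0$ is flat at $0$, its contribution to \eqref{vol} is smooth up to $y=0$. By \eqref{heat},
\[
y^{a_v}\varphi_v(y)=\frac1{\sqrt\pi\deg v}\int_0^\sigma s^{-1/2}(y+s)^{a_v+m_v}\varphi_{v,1}(y+s)\,ds+\text{smooth}.
\]
For irrational $\beta$, the integral $\int_0^\sigma s^{-1/2}(y+s)^\beta ds$ is a multiple of $y^{\beta+1/2}$ plus a function analytic at $0$. Suppose that $a_v$ is irrational. Taylor's formula for $\varphi_{v,1}$ shows that the right-hand side has an asymptotic expansion with exponents in $(a_v+\frac12+\Z)\cup\Z$. This set does not contain $a_v$, a contradiction. If $m_v=0$ and $a_v<0$, the right-hand side is $o(y^{a_v})$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:zero}
The functions $z$ and $w$ extend holomorphically to $\{\im t>-\rho\}$, and no $z_v$ vanishes in $\{|\im t|<\rho\}$. Moreover, $z$ is bounded in $\{\im t\ge-s_0\}$ for some $s_0\in(0,\rho)$.
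\end{lemma}

\begin{proof}
\emph{Step 1: a uniform bound.} Almost every vertical line avoids $Z\cup X$. On such a line, \eqref{vol} with $\sigma=1$ and \eqref{mod} give, for $s<\min\{\rho,1/2\}$,
\[
|z(\tau-is)|\le C+C\sqrt s\,\sup_{0\le s'\le s}|z(\tau-is')|^{1+\ep}.
\]
By continuity, $|z|\le C$ down to a depth $s_0$ independent of the line. So $h_v$ is bounded, hence holomorphic, in $\{-s_0<\im t<0\}$. Its boundary values are real almost everywhere, so it extends by reflection to $\{|\im t|<s_0\}$. It equals $|z_v|^{2\ep}$ on all of $\R$. In the upper part of this strip we have $w_v+L_v=h_vz_v$ and, by \eqref{mod},
\begin{equation}\label{low}
|h_v(t)|=|h_v(\bar t)|\le C|z_v(t)|^\ep .
\end{equation}

\emph{Step 2: $Z=\emptyset$.} Let $\tau_0\in\R$ and let $m_v\ge0$ be the order of $h_v$ at $\tau_0$. By \eqref{low}, the function $\log|z_v|-\alpha\log|h_v|$ is harmonic in a small upper half-disc centred at $\tau_0$, and it is $O(\log|t-\tau_0|^{-1})$. It vanishes on the punctured diameter. Its odd reflection is harmonic in the punctured disc, with at most a logarithmic pole, and oddness excludes the pole. Hence $z_v$ is $(t-\tau_0)^{\alpha m_v}$ times a function holomorphic and nonzero at $\tau_0$. Since $L$ is holomorphic near $\R$, Lemma \ref{lem:pow} applies and $\alpha m_v$ is rational. As $\alpha$ is irrational, $m_v=0$.

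\emph{Step 3: $X=\emptyset$.} Otherwise, let $t_0$ be the highest point of $X$ on some vertical line; it exists by Step 2. Let $m_v\in\Z$ and $n_v\ge0$ be the orders of $h_v$ and $z_v^*$ at $t_0$. By \eqref{ext}, Lemma \ref{lem:pow} applies with $a_v=m_v/\ep-n_v$. It gives first $m_v=0$ and then $n_v=0$, for every $v$. This contradicts $t_0\in X$.

Formulas \eqref{ext} now define $z$ and $w$ in all of $S_\rho$, and neither $z_v$ nor $z_v^*$ vanishes there.
\end{proof}

\subsection{Absence of a natural boundary}
Formula \eqref{duh} extends $\Xi$ holomorphically to $\{\im t>-\rho\}$, and \eqref{Xi} persists. This yields an a priori bound.

\begin{lemma}\label{lem:type}
Let $S=\{|\re t-\tau_0|<R,\ \im t>-y_0\}$ with $y_0<\rho$, and set $\ell(t)=\min\{1,\operatorname{dist}(t,\partial S)\}$. Suppose that $|z_v^*|\ge\kappa$ in $S\cap\{\im t\le-s_0\}$ for every $v$, where $\kappa\in(0,1]$. Then
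\[
|z|\le C\kappa^{-1}\ell^{-\alpha}\quad\text{in }S,
\]
with $C$ independent of $S$ and $\kappa$.
\end{lemma}

\begin{proof}
For $\im t\le1$, the maximum principle for the heat equation on $\G\setminus V$ gives
\begin{equation}\label{mp}
\|\Xi(t)\|_\infty\le A:=\max\Big\{\sup_{\im t'=1}\|\Xi(t')\|_\infty,\ \sup_{s\ge0}|z(t+is)|\Big\}.
\end{equation}
Indeed, it suffices to test \eqref{Xi} along the vertical line with $(\re(e^{i\vartheta}\Xi)-A)_+$, which vanishes on $V$.

The number $M=\sup_S\ell^\alpha|z|$ is finite. Take $t\in S$ with $\im t\le-s_0$, and write $\ell=\ell(t)$. The weight does not decrease in the upward direction. So \eqref{mp} gives $\|\Xi\|_\infty\le C(1+M)\ell^{-\alpha}$ on the disc of radius $\ell/2$ about $t$. On the edges $\partial_{xx}\Xi=D\Xi$, and Cauchy's estimate gives $\|\partial_{xx}\Xi(t)\|_\infty\le C(1+M)\ell^{-\alpha-1}$. Since $-w_v$ is the sum of the outgoing derivatives of $\Xi$ at $v$, interpolation yields
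\[
|w(t)|\le C(1+M)\ell^{-\alpha-1/2}.
\]
By \eqref{rel} and the boundedness of $L$, we get $\kappa^\ep(\ell^\alpha|z(t)|)^{1+\ep}\le C(1+M)$. In the rest of $S$ we have $|z|\le C$. Hence either $M\le C$ or $\kappa^\ep M^{1+\ep}\le CM$.
\end{proof}

\begin{lemma}\label{lem:rho}
We have $\rho=\infty$.
\end{lemma}

\begin{proof}
Suppose that $\rho<\infty$. The functions $z_v^*$ have isolated zeros on the line $\{\im t=-\rho\}$. Choose $\tau_0$ such that none of them vanishes at $\tau_0-i\rho$, and write $\mathbf z(t)=z(t-i\rho)$. By Lemmas \ref{lem:zero} and \ref{lem:type}, with $y_0\uparrow\rho$, there is an interval $J$ centred at $\tau_0$ such that
\begin{equation}\label{type}
|\mathbf z(\tau+iy)|\le C(1+y^{-\alpha})\qquad\text{for }\tau\in J,\ y>0 .
\end{equation}

\emph{Step 1: a vanishing blow-up limit.} Let $\mathcal B$ be the set of locally uniform limits in $\C_+$ of sequences
\[
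y_n^\alpha\,\mathbf z(\tau_n+y_nt),\qquad\tau_n\to\tau_0,\quad y_n\to0^+ .
\]
By \eqref{type}, $\mathcal B$ is nonempty and its elements satisfy $|\zeta(t)|\le C(\im t)^{-\alpha}$. It is compact, and invariant under $\zeta\mapsto y^\alpha\zeta(\tau+y\,\cdot)$ for $\tau\in\R$ and $y>0$. By Lemma \ref{lem:zero} and Hurwitz's theorem, each component of each $\zeta\in\mathcal B$ vanishes either everywhere or nowhere.

Take $\zeta\in\mathcal B$ with the largest number of vanishing components, and suppose that $\zeta_v\not\equiv0$. Then $\inf(\im t)^\alpha|\zeta_v(t)|=0$. Otherwise the holomorphic function $1/\zeta_v$ would tend to zero on all of $\R$, which is impossible. Rescaling at a minimizing sequence, we obtain an element of $\mathcal B$ whose $v$-th component vanishes at $i$, and hence identically. This contradicts the choice of $\zeta$. Therefore $0\in\mathcal B$.

\emph{Step 2: a bound up to the boundary.} Given $\eta>0$ and $N>2$, Step 1 provides arbitrarily small $\delta>0$ and $\tau_1$ close to $\tau_0$ such that
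\[
|\mathbf z(\tau+iy)|\le\eta y^{-\alpha}\qquad\text{for }|\tau-\tau_1|\le\delta,\quad\delta\le y\le N\delta .
\]
Fix such a $\tau$. Suppose that $y\le\delta$ and that $|\mathbf z(\tau+iy')|\le2\eta\delta^{-\alpha}$ for $y'\in[y,\delta]$. Use \eqref{vol} with $\sigma=\rho+2$, the bound \eqref{mod}, and \eqref{type} for heights above $N\delta$. We find
\begin{align*}
|\mathbf z(\tau+iy)|&\le C+C\eta^{1+\ep}\int_0^\infty\frac{ds}{\sqrt s\,\max\{\delta,s\}^{\alpha+1/2}}+C\int_{(N-1)\delta}^\infty\frac{ds}{s^{\alpha+1}}\\
&\le C+C\big(\eta^{1+\ep}+N^{-\alpha}\big)\delta^{-\alpha}.
\end{align*}
Choose first $\eta$ small, then $N$ large, then $\delta$ small. The right-hand side is then at most $\eta\delta^{-\alpha}$. By continuity, $z$ is bounded in the half-strip $\{|\re t-\tau_1|<\delta,\ \im t>-\rho\}$.

\emph{Step 3: continuation.} In this half-strip \eqref{rel} gives $|w'|\le C(1+|z'|)$. Differentiating \eqref{vol} and using Gronwall's lemma for the kernel $s^{-1/2}$, we see that $z'$ and $w'$ are bounded. Thus $z$ and $w$ are Lipschitz up to the bottom side. There each $z_v$ vanishes only on a null set, so Lemma \ref{lem:cont} applies at some point $t_0$ of that side. By \eqref{defh},
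\[
L_v^*=z_v^*(z_vz_v^*)^\ep-w_v^* ,
\]
so $L^*$ extends holomorphically near $t_0$. By Lemma \ref{lem:fabry}, this contradicts the maximality of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rig}]
By Lemmas \ref{lem:zero} and \ref{lem:rho}, each $z_v$ is entire and has no zeros. For a suitable $C$, the function $\log(C/|z_v|)$ is positive and harmonic in $\C_+$. By Harnack's inequality it is at most $C(1+|t|^2)/\im t$. Hence $|z_v^*|\ge e^{-CR^2}$ in $\{|\re t|\le R,\ -R\le\im t\le-s_0\}$ for $R\ge1$. Lemma \ref{lem:type} then shows that $z_v$ has order at most $2$. By Hadamard's theorem, $z_v=e^P$ with $P$ a polynomial of degree at most $2$. Since $\re P$ is bounded above in $\C_+$, we must have $P(t)=P(0)+i\la_vt$ with $\la_v\ge0$.
\end{proof}

\section{Soliton resolution: proof of Theorem \ref{thm:main} and Proposition \ref{prop:two}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
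Let $t_n\to+\infty$, and pass to a subsequence with a limit trajectory $\Psi$.

\emph{Step 1: the multi-soliton.} By Proposition \ref{prop:nr} and Theorem \ref{thm:rig}, $\Psi(t,v)=c_ve^{i\la_vt}$. Let $\la_1,\dots,\la_m$ be the distinct frequencies of the defects with $c_v\ne0$. Let $u_k$ be the weak limit in $H^1(\G)$ of $T^{-1}\int_0^Te^{-i\la_kt}\Psi(t)\,dt$, along a common sequence $T\to\infty$. Then $u_k(v)=c_v$ if $\la_v=\la_k$, and $u_k(v)=0$ at the other defects. Averaging \eqref{abs} shows that $u_k$ solves \eqref{stat} with frequency $\la_k$. So $U=\sum_ku_k$ is a multi-soliton, bounded in $H^1(\G)$ in terms of $\psi_0$.

The solution $\sum_ke^{i\la_kt}u_k$ has the same nonlinear term $F_\infty$ as $\Psi$. Testing the equation for $u_k$ with $u_l$, and conversely, shows that the $u_k$ are orthogonal in $L^2$. Bessel's inequality for the time averages then gives $\|U\|_2\le\|\psi_0\|_2$.

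\emph{Step 2: the linear wave.} Let $K\subset\RR$ be compact, and take $\theta\in C_c^\infty(\RR)$ equal to $1$ on $K$. By Duhamel's formula,
\[
P_K\Theta\psi(t)=P_K\psi(t)+\mathcal L[F(t+\cdot)],\qquad
\mathcal L[h]:=i\int\phi(s)\int_0^se^{-i(s-s')H}P_KBh(s')\,ds'\,ds .
\]
The operator $\Theta$ annihilates $\sum_ke^{i\la_kt}u_k$, so the same formula gives $P_KU+\mathcal L[F_\infty]=0$. By dominated convergence, $\mathcal L[F(t_n+\cdot)]\to\mathcal L[F_\infty]$ in $L^2$. Let $\varphi_K$ be the limit in Lemma \ref{lem:rad}, which does not depend on the sequence. We obtain
\begin{equation}\label{K}
P_K\big(\psi(t_n)-U\big)-e^{-it_nH}\varphi_K\to0\qquad\text{in }L^2(\G).
\end{equation}
Each $P_Ku_k$ has the form $P_K(H+\la_k)^{-1}Bc$, so $e^{it_nH}P_KU\deb0$ by \eqref{RL}. Since the sequence was arbitrary, $P_Ke^{itH}\psi(t)\deb\varphi_K$ as $t\to+\infty$.

Let $P_0=\one_{\{0\}\cup\T}(H)$. As $\Sigma$ has no atoms, $P_0B=0$. Hence $P_0e^{itH}\psi(t)$ is constant. Also $P_0U=0$, because $0$ is not an eigenvalue of $H$. It follows that $e^{itH}\psi(t)$ converges weakly in $H^1(\G)$ to some $\psi_+$, with $P_K\psi_+=\varphi_K$. The remainder
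\[
r_n=\psi(t_n)-U-e^{-it_nH}\psi_+
\]
is bounded in $H^1(\G)$ and satisfies $P_0r_n=0$. By \eqref{K}, $P_Kr_n\to0$ in $L^2$ for every compact $K\subset\RR$.

\emph{Step 3: uniform convergence.} The part of $r_n$ with spectrum above $R$ has $L^2$ norm $O(R^{-1/2})$, hence $L^\infty$ norm $O(R^{-1/4})$. Only finitely many points of $\{0\}\cup\T$ lie in $[0,R]$. By Lemma \ref{lem:lin}(b), the parts of $r_n$ with spectrum close to them are small in $L^\infty$, uniformly in $n$. What is left has the form $P_Kr_n$ and tends to zero in $H^1(\G)$. Thus $\|r_n\|_\infty\to0$.

Let $\mathcal U$ be the set of all multi-solitons obtained in Step 1, and let the compact sets $K_j$ exhaust $\RR$. We have shown that the distance of $\psi(t)-e^{-itH}\psi_+$ from $\mathcal U$, measured by $\|\cdot\|_\infty+\sum_j2^{-j}\|P_{K_j}\cdot\|_2$, tends to zero along a subsequence of every sequence. So it tends to zero as $t\to+\infty$. Choosing almost closest points $U(t)\in\mathcal U$ and interpolating with $L^2$, we get the decomposition and (i).

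\emph{Step 4: proof of (ii) and (iii).} Suppose that a soliton $u$ is nonzero at exactly one defect $v$. Up to a phase, $(H+\la)u=c\delta_v$ with $c>0$, so $u>0$ on $\G$ by the maximum principle. Thus, if $\#V\ge2$, every soliton occupies at least two defects, and (ii) follows. If $E_{q,V}(\psi_0)<0$, then $\sum_v|z_v(t)|^q\ge-qE_{q,V}(\psi_0)>0$ for all $t$. Together with \eqref{RL}, this gives (iii).
\end{proof}

\begin{remark}
The assumption $q<4$ was used only to bound $\psi$ in $H^1(\G)$. For irrational $q>4$, the same proof applies to every solution that is bounded in $H^1(\G)$ on $\R$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $u=(H+\la_1)^{-1}(\delta_{(a,0)}-\delta_{(-a,0)})$. It is odd in $x_1$, so it vanishes at $(0,\pm b)$. Also $u(a,0)>0$, because the resolvent is positive definite. Hence $cu$ is a soliton if $c^{q-2}u(a,0)^{q-1}=1$. Exchanging the axes gives a soliton of frequency $\la_2$ that vanishes at $(\pm a,0)$.
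\end{proof}

\section{The scattering threshold on grids: proof of Theorem \ref{thm:thr}}\label{sec:thr}

In this section $\G=\Q^d$, $V$ is any finite nonempty set and $q\in(2,4)$. Let $q'=q/(q-1)$.

\begin{lemma}\label{lem:scat}
For every $\mu>0$ there is $\eta>0$ with the following property. If $\|\psi_0\|_2^2\le\mu$ and $|z(t)|\le\eta$ for $t\ge T$, then $z\in L^q(T,\infty)$ and $e^{itH}\psi(t)$ converges in $L^2(\G)$.
\end{lemma}

\begin{proof}
Use \eqref{planch}, Lemma \ref{lem:lin}(c) with $r=q/(q-2)>2$, and the inequalities of H\"older and Hausdorff--Young. We obtain the dual estimates
\begin{equation}\label{str}
\Big\|\int e^{isH}Bh(s)\,ds\Big\|_2\le C\|h\|_{L^{q'}},\qquad\|B^*e^{-itH}\varphi\|_{L^q_t}\le C\|\varphi\|_2 .
\end{equation}
By Lemma \ref{lem:lin}(c) and the theorem of M.~Riesz, $G(\cdot+i\gamma)$ is bounded in $L^r$ for $r=2q/(q-2)$, uniformly in $\gamma>0$. Taking Laplace transforms and applying the same two inequalities, we get
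\[
\Big\|B^*\int_T^te^{-i(t-s)H}Bh(s)\,ds\Big\|_{L^q(T,\infty)}\le C\|h\|_{L^2(T,\infty)}.
\]
Therefore $Y(T')=\|z\|_{L^q(T,T')}$ satisfies
\[
Y\le C\sqrt\mu+C\eta^{(q-2)/2}\,Y^{q/2}.
\]
For small $\eta$, continuity gives $Y\le2C\sqrt\mu$ for all $T'$. Then $F\in L^{q'}(T,\infty)$, and the first estimate in \eqref{str} gives the convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thr}]
\emph{Step 1: $\mu_q^\flat>0$.} A soliton of mass $\mu$ satisfies
\[
\|u'\|_2^2\le\sum_v|u(v)|^q\le C\big(\mu\|u'\|_2^2\big)^{q/4}.
\]
Since $q<4$, $\|u\|_\infty$ is small when $\mu$ is small. For the corresponding standing wave $|z|$ is a nonzero constant, so Lemma \ref{lem:scat} excludes small $\mu$. The same remark shows that standing waves of this kind do not scatter, by \eqref{RL}. This gives the optimality of $\mu_q^\flat$.

\emph{Step 2: scattering.} Let $V$ be non-trapping, $q$ irrational and $\|\psi_0\|_2^2<\mu_q^\flat$. The solitons in a multi-soliton are orthogonal, so $U(t)=0$ in Theorem \ref{thm:main}. By \eqref{RL}, $z(t)\to0$, and Lemma \ref{lem:scat} applies.

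\emph{Step 3: $\mu_q^\flat<\mu_q^*$.} For $\la>0$ let
\[
m(\la)=\min\Big\{\|u'\|_2^2+\la\|u\|_2^2:\ \sum_v|u(v)|^q=1\Big\},\qquad J(\la)=\Big(\frac12-\frac1q\Big)m(\la)^{\frac q{q-2}}.
\]
The minimum is attained because $V$ is finite, and $m$ is concave. If $u$ is a minimizer, then $m(\la)^{1/(q-2)}u$ is a soliton. Wherever $m$ is differentiable, $m'(\la)=\|u\|_2^2$, so this soliton has mass $2J'(\la)$.

By Lemma \ref{lem:lin}(c) and H\"older's inequality, $\|G(-\la)\|\le C_r\la^{-1/r}$ for every $r\in(2,\infty)$. Hence $m(\la)\ge c_r\la^{1/r}$. Taking $r$ large, and then $r$ close to $2$, we see that $J(\la)/\la\to\infty$ both as $\la\to0$ and as $\la\to\infty$.

Now let $E_{q,V}(u)<0$ and $\mu=\|u\|_2^2$. Define $\la>0$ by $\|u'\|_2^2+\la\mu=\sum_v|u(v)|^q$. Then
\[
J(\la)\le\Big(\frac12-\frac1q\Big)\sum_v|u(v)|^q=E_{q,V}(u)+\frac{\la\mu}2<\frac{\la\mu}2 .
\]
So the minimum of $2J(\la)/\la$, attained at some $\la_*>0$, is at most $\mu_q^*$. The locally Lipschitz function $2J(\la)-\la\mu_q^*$ is positive for small $\la$ and nonpositive at $\la_*$. Therefore $2J'(\la)<\mu_q^*$ for some $\la$, and there is a soliton of mass smaller than $\mu_q^*$.
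\end{proof}

\begin{remark}
The proof above does not use the spherical means of \cite[Section 5]{BDS}. In fact, contrary to \cite[Proposition 1.4]{BDS}, a ground state on $\Q^2$ with one defect at the origin is not a function of the distance alone. For such a function, the Kirchhoff conditions at $(n,0)$ and $(n-1,1)$ would force the radial derivative to vanish at every integer distance $n\ge2$. This is incompatible with $u''=\la u>0$.
\end{remark}

\appendix
\section{Linear problems}\label{app}

We begin with the grid. Let $A$ be the adjacency operator of $\Z^d$, with symbol $a(\vartheta)=2\sum_j\cos\vartheta_j$. Suppose that $u\in H^1(\Q^d)$ solves $(H-k^2)u=Bc$ with $k\ne0$, and let $\varphi\in\ell^2(\Z^d)$ be its restriction to the vertices. If $\sin k=0$, then $|\varphi|$ is constant, so $\varphi=0$. Otherwise $u$ is determined by $\varphi$, and the equation is equivalent to
\begin{equation}\label{disc}
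(2d\cos k-A)\varphi=\frac{\sin k}k\,c .
\end{equation}
We use the following Rellich theorem \cite{IM}, see also \cite{SV}. \emph{If $|\omega|<2d$, $\varphi\in\ell^2(\Z^d)$ and $(\omega-A)\varphi$ has finite support, then $\varphi$ has finite support.}

\begin{lemma}\label{lem:cone}
Let $\varphi$ have finite support and satisfy $(\omega-A)\varphi=0$ outside $V$. If $\varphi(n)\ne0$, then each of the $2d$ cones of Proposition \ref{prop:nt} with vertex $n$ contains a defect.
\end{lemma}

\begin{proof}
Among the points of the support in the closed cone $n+\{x_1\ge\sum_{i>1}|x_i|\}$, let $p$ have the largest first coordinate. The point $p+e_1$ and all its neighbours lie in this closed cone. All of them, except $p$, have a larger first coordinate than $p$. So $(\omega-A)\varphi(p+e_1)=-\varphi(p)\ne0$. Thus $p+e_1$ is a defect, and it lies in the open cone. The other cones are treated in the same way.
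\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nt}]
A square integrable solution of $-u''=Eu$, $E>0$, vanishes on each half-line. This gives (i). Point (ii) follows from \eqref{disc}, the Rellich theorem and Lemma \ref{lem:cone}. The $2d$ cones are disjoint, so one of them is free if $\#V\le2d$. Finally, an open half-space with $v$ on its boundary contains the cone in the direction of the largest component of its inner normal. This settles the convex case.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
\emph{Parts (a) and (c) on the grid.} The operator $A$ has no eigenvalues, so the eigenfunctions of $H$ vanish at all vertices and $\Sigma$ has no atoms. If $\omega=2d\cos k$ is a regular value of $a$, then \eqref{disc} and Stone's formula give
\[
\langle\Sigma'(k^2)c,c\rangle=\frac{|\sin k|}{k}\,\frac1{(2\pi)^d}\int_{\{a=\omega\}}\frac{|\hat c|^2}{|\nabla a|},\qquad\hat c(\vartheta)=\sum_vc_ve^{-iv\cdot\vartheta}.
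\]
The remaining values of $k$ form a countable set, so $\Sigma$ is absolutely continuous. The diagonal entries of $\Sigma'$ equal $k^{-1}|\sin k|\,\nu(\omega)$, where $\nu$ is the $d$-fold convolution of the arcsine density. By Young's inequality, $\nu\in L^r$ for every finite $r$. For $r>2$, changing variable on each interval $n\pi<k<(n+1)\pi$ gives
\[
\int\|\Sigma'\|^r\,dE\le C\|\nu\|_r^r\sum_{n\ge1}n^{1-r}<\infty .
\]
This proves (c).

Suppose now that $V$ is non-trapping and that $\Sigma'(k^2)c=0$, with $c\ne0$ and $\omega$ regular. Then $\hat c$ vanishes on $\{a=\omega\}$, so $\hat c/(\omega-a)$ is smooth. Hence \eqref{disc} has a solution $\varphi\ne0$ in $\ell^2$, which vanishes on $V$. By the Rellich theorem and Lemma \ref{lem:cone}, $\varphi$ is supported in the smallest box $R\subset\Z^d$ containing $V$. So $\omega$ is an eigenvalue of the adjacency matrix of $R\setminus V$. Let $\Omega$ be the finite set formed by these eigenvalues and the critical values of $a$. Then (a) holds with $\T=\{k^2:\ k>0,\ 2d\cos k\in\Omega\}$.

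\emph{Part (a) on finite graphs.} Look for a solution of $(H-k^2)u=Bc$ which is a combination of $\cos kx$ and $k^{-1}\sin kx$ on each bounded edge, and equals $\beta_ee^{ikx}$ on each half-line $e$. The vertex conditions form a square linear system whose entries are entire functions of $k$ of exponential type. Its determinant $\Delta(k)$ is nonzero for $\im k>0$, and there $B^*u=G(k^2)c$. So $G(k^2)$ continues meromorphically in $k$, and
\[
\Delta(k)^{1+\#V}\det G(k^2)
\]
is entire of exponential type. It is not identically zero, since $G$ is positive definite at negative energies. Let $\T$ consist of $1$ and the squares of its positive zeros. Jensen's formula gives the bound on the counting function.

For $k>0$ with $k^2\notin\T$, the measure $\Sigma$ has a continuous density near $k^2$, and Green's formula gives
\[
\pi\langle\Sigma'(k^2)c,c\rangle=k\sum_e|\beta_e|^2 .
\]
If this vanishes, then $u\in H^1(\G)$. The non-trapping condition gives $G(k^2+i0)c=0$, and so $c=0$. Finally, the eigenfunctions of $H$ vanish on $V$, again because $V$ is non-trapping. So $\Sigma$ has no atoms, and it is absolutely continuous.

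\emph{Part (b).} Let $P_\eta$ be the projection in the statement. Its norm from $L^2$ to $L^\infty$ is $\sup_x\|P_\eta\delta_x\|_2$. The continuous functions $x\mapsto\|P_\eta\delta_x\|_2$ decrease to zero as $\eta\to0$, uniformly on compact sets by Dini's theorem. By periodicity this settles the grid, and it remains to consider half-lines. A unit vector $u$ in the range of $P_\eta$ satisfies $\|u''+E_0u\|_2\le\eta$ and $\|u'\|_2^2\le E_0+\eta$. Integrating from infinity, we get $|u'|^2+E_0|u|^2\le2\eta\|u'\|_2$ and $|u|^2\le2\|u'\|_2$ on every half-line. The first bound suffices if $E_0>0$, and the second if $E_0=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADST} R. Adami, S. Dovetta, E. Serra, P. Tilli, \emph{Dimensional crossover with a continuum of critical exponents for NLS on doubly periodic metric graphs}, Anal. PDE 12 (2019).

\bibitem{AFH} R. Adami, R. Fukuizumi, J. Holmer, \emph{Scattering for the $L^2$ supercritical point NLS}, Trans. Amer. Math. Soc. 374 (2021).

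\bibitem{AT} R. Adami, A. Teta, \emph{A class of nonlinear Schr\"odinger equations with concentrated nonlinearity}, J. Funct. Anal. 180 (2001).

\bibitem{BDS} F. Boni, S. Dovetta, E. Serra, \emph{Normalized ground states for Schr\"odinger equations on metric graphs with nonlinear point defects}, arXiv:2312.07092.

\bibitem{BKKS} V. Buslaev, A. Komech, E. Kopylova, D. Stuart, \emph{On asymptotic stability of solitary waves in a nonlinear Schr\"odinger equation}, arXiv:math-ph/0702013.

\bibitem{DKM} T. Duyckaerts, C. Kenig, F. Merle, \emph{Soliton resolution for the radial critical wave equation in all odd space dimensions}, Acta Math. 230 (2023).

\bibitem{GGM} L. Gassot, P. G\'erard, P. D. Miller, \emph{A proof of the soliton resolution conjecture for the Benjamin--Ono equation}, arXiv:2601.10488.

\bibitem{GK} Y. Giga, R. V. Kohn, \emph{Nondegeneracy of blowup for semilinear heat equations}, Comm. Pure Appl. Math. 42 (1989).

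\bibitem{IM} H. Isozaki, H. Morioka, \emph{A Rellich type theorem for discrete Schr\"odinger operators}, Inverse Probl. Imaging 8 (2014); arXiv:1208.4428.

\bibitem{KK1} A. I. Komech, A. A. Komech, \emph{Global attractor for a nonlinear oscillator coupled to the Klein--Gordon field}, Arch. Ration. Mech. Anal. 185 (2007).

\bibitem{KK2} A. I. Komech, A. A. Komech, \emph{On global attraction to solitary waves for the Klein--Gordon field coupled to several nonlinear oscillators}, J. Math. Pures Appl. 93 (2010).

\bibitem{KK3} A. I. Komech, A. A. Komech, \emph{Global attraction to solitary waves in models based on the Klein--Gordon equation}, SIGMA 4 (2008); arXiv:0711.0041.

\bibitem{KKo} A. I. Komech, E. Kopylova, \emph{Attractors of Hamilton nonlinear partial differential equations}, arXiv:1907.06998.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems. II. Parabolic equations}, Indiana Univ. Math. J. 56 (2007).

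\bibitem{Po} G. P\'olya, \emph{Eine Verallgemeinerung des Fabryschen L\"uckensatzes}, Nachr. Ges. Wiss. G\"ottingen (1927).

\bibitem{SV} W. Shaban, B. Vainberg, \emph{Radiation conditions for the difference Schr\"odinger operators}, Appl. Anal. 80 (2001).

\bibitem{Tao} T. Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. 4 (2007).

\bibitem{Te} L. Tentarelli, \emph{A general review on the NLS equation with point-concentrated nonlinearity}, Commun. Appl. Ind. Math. 14 (2023).

\bibitem{We} M. I. Weinstein, \emph{Excitation thresholds for nonlinear localized modes on lattices}, Nonlinearity 12 (1999).

\end{thebibliography}

\end{document}
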